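\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{caption}
\usepackage[round]{natbib}
\usepackage{tikz}
\newtheorem{prop}{Proposition}

\begin{document}

\title{\textbf{Why Is Policy Polarization U-Shaped?\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{Denter} shows that the distance between two parties' platforms first falls and then rises as ideology gains weight. I give a short proof of this theorem. A party's expected gain over losing is log-concave wherever it is positive, so a single equation characterizes the symmetric equilibrium. That equation says that a straight line meets a convex curve, and comparing their slopes yields the U-shape. The proof uses neither second derivatives nor the implicit function theorem. It also removes the original lower bound on valence uncertainty.
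\end{abstract}

\noindent\emph{JEL Codes}: C72, D72

\noindent\emph{Keywords}: electoral competition, polarization, valence, log-concavity

\section{Introduction}

When ideology matters more, parties have more to lose from defeat, and this draws their platforms toward the center. But votes also respond less to platforms, and this lets parties follow their own tastes. Which force wins? The main theorem of \citet[Propositions~2 and~3]{Denter} says that each wins in turn. His game has exactly one symmetric equilibrium, and the gap between its platforms is U-shaped in the weight on ideology, with explicit values at both ends.

Most of the original proof is spent showing that the first-order condition identifies a best reply. It checks derivatives at the boundaries, computes the second derivative of expected utility, and substitutes the first-order condition. It then passes to the worst case in the variance, in the value of winning, and in the opponent's platform. What remains is a polynomial of degree five, whose maximum leads to the assumption that the variance of valence exceeds $32/3125$. The U-shape is then obtained by implicit differentiation.

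This paper replaces these calculations with two observations. First, a party maximizes the probability of winning times the gain from winning, and both factors are log-concave. The first-order condition is therefore sufficient, whatever the variance (Proposition~\ref{prop:eq}). Second, for given platforms the gain from winning is affine in the weight on ideology, while electoral noise is strictly convex in it. A convex curve that has overtaken a line stays above it, so polarization cannot fall once it has started to rise (Proposition~\ref{prop:U}). These two propositions contain the whole of Denter's theorem. A separate argument, which the theorem does not need, shows that there is no other pure equilibrium and that a party with an electoral advantage is always the more extreme one (Proposition~\ref{prop:asym}).

\paragraph{Literature:}
The model and the theorem are due to \citet{Denter}, whose proof is the only earlier one I know. Equation~\eqref{eq:line} below is his symmetric first-order condition, rearranged. Inequality~\eqref{eq:low} also appears in his proof, where it signs a derivative. The model combines policy-motivated parties, as in \citet{Wittman} and \citet{Calvert}, with fixed ideologies, as in \citet{BvW}. \citet{BDS} characterize the unique symmetric equilibrium of a related model with uncertainty about the median voter.

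Both tools used here are standard. Log-concavity is used to obtain well-behaved best replies by \citet{CN} in price competition and by \citet{Roemer} in electoral competition; \citet{BB} survey the property and its uses. Comparing a convex function with a family of lines is the usual way to show that a convex function divided by a positive affine one is quasiconvex \citep[Section~3.4]{BV}. My contribution is to show that these tools give Denter's theorem with almost no computation. The proof of the theorem relies on no result from the works cited.

\bigskip

Section~\ref{sec:model} describes the game, and Section~\ref{sec:results} states the theorem. Section~\ref{sec:asym} treats electoral advantages, and Section~\ref{sec:conclusion} closes. The proofs are in the Appendix.

\section{Model}
\label{sec:model}

Parties $L$ and $R$ have fixed ideologies $i_L=0$ and $i_R=1$, and ideal policies $\hat p_L=0$ and $\hat p_R=1$. They simultaneously choose platforms $p_L,p_R\in\mathbb{R}$. One voter decides the election. She values party $j$ at
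\[
u_j=-w(\hat i_V-i_j)^2-(\tfrac12-p_j)^2
\]
and elects $L$ if $u_L>u_R+v$, and $R$ otherwise. The weight $w\geq0$ measures \emph{ideological polarization}. Her ideology $\hat i_V\sim N(\mu_i,\sigma_i^2)$ and the valence term $v\sim N(\mu_v,\sigma_v^2)$ are independent and unobserved by the parties, with $\sigma_i,\sigma_v>0$. Until Section~\ref{sec:asym}, $\mu_i=\frac12$ and $\mu_v=0$.

Party $j$ receives $V-(\hat p_j-p_j)^2$ if it wins, where $V>0$, and $-w-(\hat p_j-p_{-j})^2$ if it loses. An \emph{equilibrium} is a Nash equilibrium in pure strategies. It is \emph{symmetric} if $p_L=1-p_R$, and its \emph{policy polarization} is $|p_R-p_L|$.

Measure each platform by how much it concedes: $x=p_L$ and $y=1-p_R$. With $q(x)=x(1-x)$, party $L$ wins when $v+w(2\hat i_V-1)<q(x)-q(y)$. The left side is normal with mean zero and standard deviation
\[
s(w)=\sqrt{\sigma_v^2+4\sigma_i^2w^2},
\]
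which I call \emph{electoral noise}. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. The payoff from losing does not depend on a party's own platform. Subtracting it, $L$ maximizes
\begin{equation}
\label{eq:payoff}
U(x,y)=\Phi\!\left(\frac{q(x)-q(y)}{s(w)}\right)B(x,y),
\qquad B(x,y)=V+w+(1-y)^2-x^2,
\end{equation}
where $B$ is the gain from winning. In the same way, $R$ maximizes $U(y,x)$.

\paragraph{Discussion of Assumptions:}
This is Denter's game without his restriction $\sigma_v^2>32/3125$. Independence of the two shocks is implicit in his formula for their combined variance. The proofs allow deviations to any real platform, including those at which a party would rather lose.

\section{Equilibrium and the U-Shape}
\label{sec:results}

At symmetric platforms a distance $d$ apart, the gain from winning is $V+w+d$. A further concession raises the logarithm of the winning probability at rate $2\phi(0)d/s(w)$, and it lowers the logarithm of the gain at rate $(1-d)/(V+w+d)$. The first proposition says that equating these rates is necessary and sufficient for equilibrium.

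\begin{prop}
\label{prop:eq}
For every $w\geq0$ there is exactly one symmetric equilibrium. Its platforms are $p_L^*=1-p_R^*=\frac12(1-\Delta(w))$, where $\Delta(w)$ is the unique $d\in(0,1)$ such that
\begin{equation}
\label{eq:line}
s(w)=\ell_d(w),\qquad\text{with}\quad \ell_d(w):=\frac{2\phi(0)\,d}{1-d}\,(V+w+d).
\end{equation}
\end{prop}

Each level of policy polarization $d$ thus corresponds to a straight line $\ell_d$, and higher levels correspond to higher lines. Polarization exceeds $d$ exactly where the convex curve $s$ lies above $\ell_d$. Figure~\ref{fig:line} shows how this produces a U-shape, and the next proposition states the result.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=2.3cm,y=1.4cm]
\draw[->] (0,0)--(4.2,0) node[right]{$w$};
\draw[->] (0,0)--(0,4.3);
\draw[thick,domain=0:4,samples=60] plot (\x,{sqrt(1+\x*\x)});
\draw[dashed] (0,0.798)--(4,3.989);
\draw[dotted] (0.313,0)--(0.313,1.048);
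\draw[dotted] (3.190,0)--(3.190,3.343);
\fill (0.313,1.048) circle (2pt) node[above=4pt]{low};
\fill (3.190,3.343) circle (2pt) node[above left]{high};
\node[above left] at (1.6,2.07) {$\ell_d$};
\node[below right] at (1.6,1.89) {$s$};
\node[below] at (1.75,0) {$\Delta(w)<d$};
\draw[very thick] (0.313,0)--(3.190,0);
\end{tikzpicture}
\caption{Electoral noise $s$ and the line $\ell_d$, for $\sigma_v=1$ and $\sigma_i=V=d=\frac12$. The line is steeper than the curve at the low crossing and flatter at the high one.}
\label{fig:line}
\end{figure}

\begin{prop}
\label{prop:U}
There is $\tilde w>0$ such that $\Delta$ is strictly decreasing on $[0,\tilde w]$ and strictly increasing on $[\tilde w,\infty)$. Equivalently, $p_L^*$ rises strictly up to $\tilde w$ and falls strictly afterwards. Furthermore,
\[
\Delta(0)=\frac{\sqrt{\sigma_v^2+4V^2\phi(0)^2+4\sigma_v(V+2)\phi(0)}-2V\phi(0)-\sigma_v}{4\phi(0)}\in(0,1)
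\]
and
\[
\lim_{w\to\infty}\Delta(w)=\frac{\sigma_i}{\sigma_i+\phi(0)}\in(0,1).
\]
\end{prop}

The picture also explains why both shocks are needed \citep[Proposition~1]{Denter}. If $\sigma_i=0$, the curve $s$ is horizontal, so it is flatter than every line it meets and polarization only falls. If $\sigma_v=0$, it is a ray from the origin, so it is steeper than every line it meets and polarization only rises.

\section{Asymmetries and Uniqueness}
\label{sec:asym}

The same first-order condition determines which party is more extreme. Let $\mu_i$ and $\mu_v$ be arbitrary, and let $a=w(1-2\mu_i)-\mu_v$ be the expected electoral advantage of $L$.

\begin{prop}
\label{prop:asym}
An equilibrium exists. In every equilibrium, $L$ is strictly farther from $\frac12$ than $R$ if $a>0$, and strictly closer if $a<0$. If $a=0$, the profile in Proposition~\ref{prop:eq} is the only equilibrium.
\end{prop}

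This contains Propositions~5 and~6 of \citet{Denter}. He proves the latter by differentiating at the symmetric equilibrium and appealing to continuity in $w$. The argument here compares the two parties' conditions directly, and so covers every equilibrium. I do not revisit his local perturbation result (his Proposition~4).

\section{Conclusion}
\label{sec:conclusion}

Denter's theorem rests on two properties of the model. Log-concavity reduces equilibrium to one equation, and convexity of electoral noise allows the solution of that equation to turn only once. Both properties hold however small the positive variances are, and therefore so does the U-shape.

\appendix
\section{Mathematical Appendix}

\subsection{Proof of Proposition \ref{prop:eq}}

Let $h=\phi/\Phi=(\log\Phi)'$. Since
\[
\frac1{h(z)}=\int_0^\infty\frac{\phi(z-t)}{\phi(z)}\,dt=\int_0^\infty e^{zt-t^2/2}\,dt
\]
is strictly increasing in $z$, the increasing function $\log\Phi$ is concave.

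Fix $y\in\mathbb{R}$ and write $\kappa$ for the argument of $\Phi$ in \eqref{eq:payoff}. The function $U(\cdot,y)$ is positive exactly on the open interval where $B(\cdot,y)>0$. This interval contains $0$, so every best reply lies in it. There $\log U=\log\Phi(\kappa)+\log B$ is concave in $x$, because each term is an increasing concave function of a concave quadratic. Hence $x$ is a best reply to $y$ if and only if
\begin{equation}
\label{eq:foc}
B(x,y)>0\qquad\text{and}\qquad h(\kappa)\,\frac{1-2x}{s(w)}=\frac{2x}{B(x,y)}.
\end{equation}
In particular, $x$ and $1-2x$ have the same sign, so $0<x<\frac12$.

A symmetric equilibrium therefore has $x=y=\frac12(1-d)$ with $d\in(0,1)$. At any such profile $h(\kappa)=2\phi(0)$ and $B=V+w+d>0$, so for both parties \eqref{eq:foc} is equivalent to \eqref{eq:line}. As $d$ runs from $0$ to $1$, $\ell_d(w)$ increases continuously and strictly from $0$ to $\infty$. Thus \eqref{eq:line} has exactly one solution. \qed

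\subsection{Proof of Proposition \ref{prop:U}}

The line $\ell_{\Delta(w)}$ meets the strictly convex curve $s$ at $w$. Call $w$ \emph{low} if the line is strictly steeper than the curve there, and \emph{high} otherwise. By strict convexity, the curve lies strictly above this line to the left of $w$ if $w$ is low, and to the right of $w$ if $w$ is high. Since $\ell_d(t)$ increases in $d$, the inequality $s(t)>\ell_d(t)$ means $\Delta(t)>d$. Hence
\begin{align*}
w\text{ low}&\ \Longrightarrow\ \Delta(t)>\Delta(w)\quad\text{for all }0\leq t<w,\\
w\text{ high}&\ \Longrightarrow\ \Delta(t)>\Delta(w)\quad\text{for all }t>w.
\end{align*}
So $\Delta$ is strictly decreasing on the low points and strictly increasing on the high points. No high point precedes a low one, because each would have a larger $\Delta$ than the other.

At $w$ the curve has slope $4\sigma_i^2w/s(w)$ and the line has slope $s(w)/(V+w+\Delta(w))$. Thus $w$ is low if and only if
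\begin{equation}
\label{eq:low}
4\sigma_i^2\,w\,(V+\Delta(w))<\sigma_v^2.
\end{equation}
Since $0<\Delta<1$, this holds for all small $w$ and fails for all large $w$. The supremum $\tilde w$ of the low points is therefore positive and finite. All points below it are low, and all points above it are high.

Finally, $\Delta(w)$ is the positive root of the quadratic equation $2\phi(0)d(V+w+d)=(1-d)s(w)$. The quadratic formula gives the stated $\Delta(0)$. It also shows that $\Delta$ is continuous, so both monotonicity claims extend to $\tilde w$. As $w\to\infty$,
\[
\frac{1-\Delta(w)}{\Delta(w)}=2\phi(0)\,\frac{V+w+\Delta(w)}{s(w)}\longrightarrow\frac{\phi(0)}{\sigma_i},
\]
which gives the stated limit. \qed

\subsection{Proof of Proposition \ref{prop:asym}}

Now $L$ wins with probability $\Phi(\kappa)$ and $R$ with probability $\Phi(-\kappa)$, where $\kappa=(q(x)-q(y)+a)/s(w)$. The constant $a$ does not affect the derivation of \eqref{eq:foc}, so all best replies lie in $(0,\frac12)$. A best reply exists because the objective is continuous and is positive exactly on a nonempty bounded interval. It is unique because $\log B$ is strictly concave in the party's own concession. Best replies are therefore continuous by the maximum theorem, and Brouwer's theorem on $[0,\frac12]^2$ gives an equilibrium.

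In any equilibrium, the two first-order conditions give
\[
h(\kappa)\,(1-2x)\,\frac{B(x,y)}{x}=2s(w)=h(-\kappa)\,(1-2y)\,\frac{B(y,x)}{y},
\]
with all factors positive. Suppose $x<y$. Then $1-2x>1-2y$ and $q(x)<q(y)$, and the identity
\[
\frac{B(x,y)}{x}=\frac{V+w}{x}+(1-x-y)\left(1+\frac{q(y)}{xy}\right)
\]
shows that $B(x,y)/x>B(y,x)/y$. Hence $h(\kappa)<h(-\kappa)$. Since $h$ is strictly decreasing, $\kappa>0$, and so $a=\kappa s(w)+q(y)-q(x)>0$. Exchanging the parties, $x>y$ implies $a<0$. If $x=y$, then $h(\kappa)=h(-\kappa)$, so $\kappa=0$ and $a=0$.

Thus $y-x$ has the sign of $a$. The distances of $L$ and $R$ from $\frac12$ are $\frac12-x$ and $\frac12-y$, which proves the ranking. If $a=0$, every equilibrium is symmetric and the objectives are those in \eqref{eq:payoff}, so Proposition~\ref{prop:eq} applies. \qed

\end{document}
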